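\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mcG}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Pointwise decay for gas expanding into vacuum]{Optimal pointwise decay for isentropic gas expanding into vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{isentropic Euler equations, entropy solutions, vacuum, large data, decay, comparison principle.}
\subjclass[2020]{35L65, 35B40; 35Q31, 76N15}

\begin{document}

\begin{abstract}
We prove optimal $L^\infty$ decay for a one-dimensional isentropic gas expanding into vacuum. For every bounded entropy solution with compactly supported initial density, the density is $O(t^{-1})$ if $1<\gamma\le3$ and $O(t^{-2/(\gamma-1)})$ if $\gamma>3$. No smallness or regularity is assumed. The result extends to general pressure laws, to the vacuum opening between two receding flows, and to outgoing spherical shells. As a consequence, the rescaled support converges with a rate, and the asymptotic velocity distribution has a bounded density if $\gamma\le 3$.
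\end{abstract}

\maketitle

\section{Introduction}

This paper determines how fast an isentropic gas thins out when it expands into vacuum. We consider the Euler equations
\begin{equation}\label{eqn:euler}\begin{split}
  \partial_t\rho+\partial_x(\rho u)&=-\frac{d-1}{x}\rho u,\\
  \partial_t(\rho u)+\partial_x\big(\rho u^2+p(\rho)\big)&=-\frac{d-1}{x}\rho u^2,
\end{split}\qquad\text{on }(0,\infty)\times\Omega,\end{equation}
with bounded, measurable initial data $(\rho_0,u_0)$. Our main concern is the case $d=1$, $\Omega=\R$. For $d\ge2$ and $\Omega=(0,\infty)$ the system describes spherically symmetric flow. Near vacuum the pressure $p$ behaves like a multiple of $\rho^\gamma$ with $\gamma>1$, and we set $\theta:=\frac{\gamma-1}{2}$.

For $d=1$ we show that every bounded entropy solution with compactly supported $\rho_0$ satisfies
\begin{equation}\label{eqn:intro}
  \Big|u(t,x)-\frac{x}{1+t}\Big|+\rho(t,x)^\theta\le \frac{C}{(1+t)^{\min\{\theta,1\}}}\qquad\text{a.e.\ on }\{\rho>0\}.
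\end{equation}
For $\gamma\le 3$ it follows that $\|\rho(t)\|_{L^\infty}$ is exactly of order $t^{-1}$ for every such solution with positive mass. For $\gamma>3$ the resulting rate $t^{-2/(\gamma-1)}$ cannot be replaced by any faster one.

Global bounded entropy solutions with large data and vacuum were constructed in \cite{DP83,DCL85,LPT94,LPS96}, and for a class of general pressure laws in \cite{CL00}. Much less is known about their behavior for large times. The classical decay theory \cite{GL70} requires small oscillation and strict hyperbolicity, and both fail for a gas surrounded by vacuum. Decay for large data is a long-standing problem. We refer to \cite{T23}, where, for a positive background density, solutions are constructed whose modified Riemann invariants eventually enter a region of a size determined by the energy.

For a gas of finite mass, the available decay estimates for weak solutions are integral ones. The energy inequality yields
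\begin{equation}\label{eqn:chemin}
  \int\rho^\gamma(t,x)\,dx\le C(1+t)^{-\min\{\gamma-1,2\}}\qquad(d=1),
\end{equation}
cf.\ \cite{C90,S97,S15}, and bounds on time integrals are derived in \cite{LPT94}. Such estimates do not prevent a small amount of mass from being compressed to a density of order one at a late time. Pointwise decay is known for special smooth flows, namely those with small density and expansive velocity \cite{S97,G98} and small perturbations of affine motions \cite{Si17,HJ18,SS19}. It is also elementary for shock-free flows with $\gamma=3$, which reduce to two Burgers equations. To our knowledge, no pointwise rate was available for large entropy solutions and general $\gamma$. Estimate \eqref{eqn:intro} settles this question, and it contains \eqref{eqn:chemin} by conservation of mass.

Finite mass is not needed for our argument. If the gas on the far left and the gas on the far right recede from each other fast enough, the corresponding Riemann solution contains a wedge of vacuum \cite{LS80}. We prove that \eqref{eqn:intro} holds in this wedge, whatever bounded data are placed in between. For $\gamma\le3$ this matches the lower bound of order $t^{-1}$ which is known for shock-free solutions with positive initial density \cite{CPZ14,C15}. For $d\ge2$ and $\gamma\le1+\frac2d$ we obtain the optimal rate $t^{-d}$ for outgoing shells. These belong to the class of flows constructed in \cite{C97}.

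In \cite{CCH21} the rescaled density of weak solutions is shown, under an assumption on the decay of the energy, to converge weakly to some measure. In our setting the pointwise bounds give convergence in the $\infty$-Wasserstein distance, with a rate. This locates the vacuum boundary and shows that the limit has a bounded density if $\gamma\le1+\frac2d$.

The proofs rest on explicit barriers. For $d=1$, the homogeneous expansion $u=x/t$, $\rho=\mathrm{const}/t$ of a polytropic gas has Riemann invariants $x/t\pm At^{-\theta}$, and we trap the Riemann invariants of a general solution between functions of this kind. Constant invariant regions go back to \cite{L71,CCS77}, and they were obtained for all entropy solutions of polytropic gas dynamics in \cite{LPT94}. Regions depending on position and time have been used at the level of approximate solutions in existence proofs, cf.\ \cite{T06,HLY17}. To reach all entropy solutions we use Lax's method of exponential entropies \cite{L71}, with the barrier placed in the test function.

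We do not treat decay towards a state of positive density, nor spherical flows that reach the origin. Optimality is claimed for the decay of the density only, and for $d\ge2$ only if $\gamma\le1+\frac2d$.

We now fix the setting. Throughout, $c:=\sqrt{p'}$ is the sound speed, and we assume:
\begin{enumerate}
  \item[(P1)] $p\in C([0,\infty))\cap C^2((0,\infty))$, $p(0)=0$, and $p'>0$, $2p'+\rho p''\ge0$ on $(0,\infty)$.
  \item[(P2)] $c(\rho)=c_*\rho^\theta(1+O(\rho^{\ve_*}))$ as $\rho\to0$, for some $c_*,\ve_*>0$.
\end{enumerate}
The last condition in (P1) says that $\rho c(\rho)$ is non-decreasing. The Riemann invariants are
$$w:=u+k(\rho),\qquad z:=u-k(\rho),\qquad\text{where }k(\rho):=\int_0^\rho\frac{c(r)}{r}\,dr,$$
and $w_0,z_0$ are their initial values. We write $\mcG:=\{(t,x):\rho(t,x)>0\}$ for the region occupied by the gas, and we set $u:=0$ outside $\mcG$. Terms carrying the factor $d-1$ are absent if $d=1$.

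A \emph{weak entropy pair} is a pair of continuous functions $\eta,q$ of $(\rho,u)\in[0,\infty)\times\R$ which vanish at $\rho=0$, are of class $C^2$ and $C^1$ respectively on $\{\rho>0\}$, with $\partial_\rho\eta$ bounded on bounded sets, and satisfy
\begin{equation}\label{eqn:pair}
  \partial_\rho q=u\,\partial_\rho\eta+\frac{c^2}{\rho}\partial_u\eta,\qquad \partial_uq=\rho\,\partial_\rho\eta+u\,\partial_u\eta .
\end{equation}
It is called convex if $\eta$ is a convex function of $(\rho,\rho u)$.

\begin{definition}[Entropy solutions]\label{def:soln}
A pair $\rho,u\in L^\infty((0,\infty)\times\Omega)$ with $\rho\ge0$ is an entropy solution to \eqref{eqn:euler} with initial data $(\rho_0,u_0)$ if
\begin{equation}\label{eqn:entropy}
  \int_0^\infty\!\!\int_\Omega\Big(\eta\,\partial_t\varphi+q\,\partial_x\varphi-\frac{d-1}{x}\,u\rho\,\partial_\rho\eta\;\varphi\Big)dx\,dt+\int_\Omega\eta(\rho_0,u_0)\varphi(0,\cdot)\,dx\ge0
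\end{equation}
for all convex weak entropy pairs and all Lipschitz functions $\varphi\ge0$ with compact support in $[0,\infty)\times\Omega$.
\end{definition}

The choices $\eta=\pm\rho$ and $\eta=\pm\rho u$ give the weak form of \eqref{eqn:euler}. We always take the version of $\rho$ that is weakly$^*$ continuous in time. Continuous upper bounds for $\rho$ which hold almost everywhere then hold at every time. We will use the following standard consequence of mass conservation. Let $m:=|x|^{d-1}\rho$, extended by zero to $x\le0$ if $d\ge2$.

\begin{lemma}[Transport of mass]\label{lemma:mass}
Let $(\rho,u)$ be an entropy solution with $|u|\le U$.
\begin{enumerate}
\item[(i)] Let $\Phi$ be locally Lipschitz with $\partial_t\Phi+u\partial_x\Phi\le0$ a.e.\ on $\mcG$, and let $\Phi m$ have bounded support on bounded time intervals. Then $t\mapsto\int\Phi m\,dx$ is non-increasing.
\item[(ii)] If $\supp\rho_0\subseteq[r_0,r_1]$ and $u\ge b(t)$ a.e.\ on $\mcG$ for a bounded measurable function $b$, then
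$$\supp\rho(t)\subseteq\Big[r_0+\int_0^tb\,ds,\ r_1+Ut\Big],\qquad\forall t\ge0.$$
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\partial_tm+\partial_x(mu)=0$ on $(0,\infty)\times\R$. For $d\ge2$ no term arises at the origin, since $mu=O(x^{d-1})$. This gives (i). For (ii), first take $\Phi=(\dist(x_0,[r_0,r_1])-|x-x_0|-Ut)_+$ with $x_0\in\R$ arbitrary. This shows $\supp\rho(t)\subseteq[r_0-Ut,r_1+Ut]$. Then take $\Phi=(r_0+\int_0^tb\,ds-x)_+$.
\end{proof}

In particular, for compactly supported $\rho_0$ the mass $M:=\int m\,dx$ is constant.

\section{Expanding barriers and polytropic gases}\label{sec:poly}

Smooth solutions to \eqref{eqn:euler} satisfy
$$\partial_tw+(u+c)\partial_xw=-\frac{d-1}{x}uc,\qquad\partial_tz+(u-c)\partial_xz=\frac{d-1}{x}uc .$$
These equations fail across shocks. However, $w$ can still be bounded from above, and $z$ from below, as if they held.

\begin{theorem}[Comparison for entropy solutions]\label{thm:comp}
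Let $(\rho,u)$ be an entropy solution and $t_1>0$. If $d\ge2$, assume that $\rho=0$ on $(0,t_1)\times(0,r)$ for some $r>0$. Let $W,Z$ be locally Lipschitz on $[0,t_1]\times\R$ and $\mcG_1:=\mcG\cap\{t<t_1\}$.
\begin{enumerate}
\item[(i)] If $w_0\le W(0,\cdot)$ a.e.\ on $\{\rho_0>0\}$ and
$$\partial_tW+(u+c)\partial_xW\ge-\frac{d-1}{x}uc\qquad\text{a.e.\ on }\mcG_1\cap\{w>W\},$$
then $w\le W$ a.e.\ on $\mcG_1$.
\item[(ii)] If $z_0\ge Z(0,\cdot)$ a.e.\ on $\{\rho_0>0\}$ and
$$\partial_tZ+(u-c)\partial_xZ\le\frac{d-1}{x}uc\qquad\text{a.e.\ on }\mcG_1\cap\{z<Z\},$$
then $z\ge Z$ a.e.\ on $\mcG_1$.
\end{enumerate}
Here $u$ and $c=c(\rho)$ are evaluated along the given solution.
\end{theorem}

The proof is given in Appendix \ref{app:comp}.

\subsection{The barriers}
For a parameter $T>0$ we write
$$\tau:=T+t,\qquad y:=\frac x\tau,\qquad v:=u-y,\qquad \tilde c:=c\Big(1+(d-1)\frac uy\Big).$$
Thus $\tilde c=c$ if $d=1$, and in general
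\begin{equation}\label{eqn:y}
  \tau\big(\partial_t+(u\pm c)\partial_x\big)y=v\pm c,\qquad \tau\,\frac{d-1}{x}uc=\tilde c-c .
\end{equation}

\begin{proposition}[Expanding barriers]\label{prop:barrier}
Let $(\rho,u)$ be an entropy solution. If $d\ge2$, assume that $u\ge0$ and that $\rho=0$ for $x<r$, for some $r>0$. Let $J=[w_-,z_+]$ be a compact interval, let $A_0>0$, let $\omega:[0,\infty)\to[0,1]$ be continuous, and set
$$A(t):=A_0\exp\Big(-\int_0^t\frac{\omega(s)}{T+s}\,ds\Big),\qquad B(t,x):=\max\{A(t),\dist(y,J)\}.$$
Suppose that
\begin{equation}\label{eqn:criterion}
  \tilde c\ge\omega\min\{k,A\}\qquad\text{a.e.\ on }\mcG .
\end{equation}
If $|v|+k\le B$ holds at $t=0$ a.e.\ on $\{\rho_0>0\}$, then it holds a.e.\ on $\mcG$.
\end{proposition}
\begin{proof}
The inequality $|v|+k\le B$ means that $w\le y+B$ and $z\ge y-B$, where
\begin{equation}\label{eqn:minmax}
  y+B=\max\{w_-,\ y+A,\ 2y-z_+\},\qquad y-B=\min\{z_+,\ y-A,\ 2y-w_-\}.
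\end{equation}
Let $D(t)$ be the essential supremum of $(|v|+k-B)_+$ over the part of $\mcG$ before time $t$. Since $w,z$ are bounded, \eqref{eqn:minmax} shows that $D$ is bounded. Being non-decreasing, $D$ has at most countably many jumps, and hence
\begin{equation}\label{eqn:excess}
  |v|+k\le B+D(t)\qquad\text{a.e.\ on }\mcG .
\end{equation}
We apply Theorem \ref{thm:comp} with
$$W:=y+B+S,\qquad Z:=y-B-S,\qquad S(t):=\frac1T\int_0^tD\,ds .$$
Note that $\tau S'\ge D$ a.e.\ and $\tau A'=-\omega A$. Since $\omega\le1$, condition \eqref{eqn:criterion} gives
\begin{equation}\label{eqn:key}
  (A-k)_++\tilde c\ge\omega\big((A-k)_++\min\{k,A\}\big)=\omega A .
\end{equation}

Consider a point of $\mcG\cap\{w>W\}$. There $v+k>B\ge A$, while $k-v\le B+D$ by \eqref{eqn:excess}. Hence $v>A-k$ and $v>-D/2$, so that
\begin{equation}\label{eqn:v}
  v\ge(A-k)_+-\frac D2 .
\end{equation}
Almost everywhere, the gradient of $y+B$ equals the gradient of one of the three functions in the maximum in \eqref{eqn:minmax}. By \eqref{eqn:y}, the quantity
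$$\tau\Big(\big(\partial_t+(u+c)\partial_x\big)(y+B)+\frac{d-1}{x}uc\Big)$$
therefore equals one of
\begin{equation}\label{eqn:three}
  \tilde c-c,\qquad v+\tilde c-\omega A,\qquad 2v+c+\tilde c .
\end{equation}
By \eqref{eqn:key}, \eqref{eqn:v} and $\tilde c\ge c\ge0$, each of these is at least $-D$. As $\tau S'\ge D$, the function $W$ satisfies the assumption of Theorem \ref{thm:comp}(i).

On $\mcG\cap\{z<Z\}$ we have $k-v>B$ and $k+v\le B+D$, so \eqref{eqn:v} holds with $-v$ in place of $v$. Moreover,
$$-\tau\Big(\big(\partial_t+(u-c)\partial_x\big)(y-B)-\frac{d-1}{x}uc\Big)$$
equals one of the expressions \eqref{eqn:three} with $-v$ in place of $v$. Thus $Z$ satisfies the assumption of Theorem \ref{thm:comp}(ii).

We conclude that $|v|+k\le B+S$ a.e.\ on $\mcG$. This means $D(t)\le\frac1T\int_0^tD\,ds$, and Gronwall's lemma gives $D\equiv0$.
\end{proof}

\subsection{Decay for polytropic gases}
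For $d=1$ we consider initial data with the following property.
\begin{enumerate}
\item[(V)] There are $L,H>0$ and a compact interval $J=[w_-,z_+]$ such that, a.e.\ on $\{\rho_0>0\}$,
$$|u_0|+k(\rho_0)\le H,\qquad w_0\le w_-\ \text{ for }x<-L,\qquad z_0\ge z_+\ \text{ for }x>L .$$
\end{enumerate}
Bounded data with $\supp\rho_0\subseteq[-L,L]$ satisfy (V) for every $J$. Bounded data which equal constant states $(\rho_\pm,u_\pm)$ for $\pm x>L$ satisfy (V) if $u_+-u_-\ge k(\rho_+)+k(\rho_-)$. In that case one may take $J=[u_-+k(\rho_-),u_+-k(\rho_+)]$, and $\{x/t\in J\}$ is the vacuum wedge of the Riemann solution.

Under (V), the initial condition in Proposition \ref{prop:barrier} holds with
\begin{equation}\label{eqn:A0}
  A_0=H+\frac LT .
\end{equation}
Indeed, $w_0\le w_-$ for $x<-L$ and $w_0\le H\le y+A_0$ for $x\ge-L$. Hence $w_0\le y+B$ by \eqref{eqn:minmax}, and in the same way $z_0\ge y-B$.

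For a polytropic gas all constants are explicit. After multiplying $\rho$ by a constant we may assume that
\begin{equation}\label{eqn:poly}
  p(\rho)=\frac{\theta^2}{\gamma}\rho^\gamma,\qquad\text{so that}\qquad k=\rho^\theta,\quad c=\theta k .
\end{equation}

\begin{theorem}[Pointwise decay for polytropic gases]\label{thm:poly}
Let $d=1$, $\gamma>1$, let $p$ be given by \eqref{eqn:poly}, and let $(\rho,u)$ be an entropy solution whose initial data satisfy (V). Set $T:=L/H$. Then, a.e.\ on $\mcG$,
\begin{equation}\label{eqn:main}
  \Big|u-\frac{x}{T+t}\Big|+\rho^\theta\le\max\Big\{2H\Big(\frac{T}{T+t}\Big)^{\min\{\theta,1\}},\ \dist\Big(\frac{x}{T+t},J\Big)\Big\}.
\end{equation}
If $\supp\rho_0\subseteq[-L,L]$, the distance term may be omitted, and for all $t\ge0$
\begin{equation}\label{eqn:twosided}
  \frac{M}{2(L+Ht)}\le\|\rho(t)\|_{L^\infty}\le(2H)^{\frac{2}{\gamma-1}}\Big(\frac{L}{L+Ht}\Big)^{\min\{1,\frac2{\gamma-1}\}} .
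\end{equation}
\end{theorem}
\begin{proof}
Since $\tilde c=\theta k$, condition \eqref{eqn:criterion} holds with $\omega\equiv\min\{\theta,1\}$. By \eqref{eqn:A0} we may take $A_0=2H$, and Proposition \ref{prop:barrier} gives \eqref{eqn:main}. For compactly supported data we let $J$ increase to $\R$. This removes the distance term and proves the upper bound in \eqref{eqn:twosided}.

Theorem \ref{thm:comp} with $W\equiv H$ and $Z\equiv-H$ gives $|u|\le H$. By Lemma \ref{lemma:mass}, the mass $M$ is then contained in $[-L-Ht,L+Ht]$, which proves the lower bound.
\end{proof}

\begin{remark}[Shallow water]
The case $\gamma=2$ is the shallow water system, with depth $h$, gravity $g$ and $k=2\sqrt{gh}$. Suppose that water of depth at most $h_*$ is released from rest in $[-L,L]$ on a dry, flat bed. Then, whatever bores form later on,
$$h(t,x)\le\frac{4h_*L}{L+2t\sqrt{gh_*}} .$$
\end{remark}

\section{General pressure laws and spherical shells}\label{sec:general}

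We now allow any pressure law satisfying (P1), (P2), and any $d\ge1$. The ratio $\tilde c/k$ is no longer constant, but it approaches $d\theta$ as the gas rarefies. We therefore use Proposition \ref{prop:barrier} twice: first to obtain some algebraic decay, and then to obtain the exponent
$$\sigma:=\min\{d\theta,1\}.$$
For $d\ge2$ we consider outgoing shells, that is, data with the following property.
\begin{enumerate}
\item[(S)] $\supp\rho_0\subseteq[r_0,r_1]\subset(0,\infty)$, and $z_0\ge\delta$ a.e.\ on $\{\rho_0>0\}$ for some $\delta>0$.
\end{enumerate}

\begin{lemma}[Shells remain outgoing]\label{lemma:shell}
Let $d\ge2$ and let $(\rho,u)$ be an entropy solution with $|u|\le U$, $U>0$, whose initial data satisfy (S). Then $u\ge z\ge\delta$ a.e.\ on $\mcG$, and $\supp\rho(t)\subseteq[r_0+\delta t,r_1+Ut]$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Let $h:=r_0/(2U)$. Suppose that $z\ge\delta$ a.e.\ on $\mcG\cap\{t<jh\}$, which is trivially true for $j=0$. By Lemma \ref{lemma:mass}(ii), $\rho$ vanishes for $x<r_0/2$ up to the time $t_1:=(j+1)h$. Let $D(t)$ be the essential supremum of $(\delta-z)_+$ over the part of $\mcG$ before time $t$. Then $u\ge z\ge-D$ a.e.\ on $\mcG$, and thus
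$$\frac{d-1}{x}uc\ge-\Lambda D\quad\text{a.e.\ on }\mcG\cap\{t<t_1\},\qquad\Lambda:=\frac{2(d-1)}{r_0}\|c(\rho)\|_{L^\infty}.$$
Theorem \ref{thm:comp}(ii) with $Z=\delta-\Lambda\int_0^tD\,ds$ gives $D(t)\le\Lambda\int_0^tD\,ds$ for $t\le t_1$. Hence $D(t_1)=0$. The first claim follows by induction over $j$, and the second one from Lemma \ref{lemma:mass}(ii).
\end{proof}

\begin{theorem}[Pointwise decay]\label{thm:general}
Assume (P1), (P2) and let $(\rho,u)$ be an entropy solution. In each of the following cases the stated bounds hold with a constant $C$ which depends only on $p$, $d$, the $L^\infty$ bounds of the solution and its data, and the constants in (V) or (S).
\begin{enumerate}
\item[(i)] If $d=1$ and (V) holds, then a.e.\ on $\mcG$
$$\Big|u-\frac{x}{1+t}\Big|+k(\rho)\le\max\Big\{\frac{C}{(1+t)^{\sigma}},\ \dist\Big(\frac{x}{1+t},J\Big)\Big\}.$$
\item[(ii)] If $d=1$ and $\supp\rho_0\subseteq[-L,L]$, or if $d\ge2$ and (S) holds, then
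\begin{equation}\label{eqn:general}
  \Big|u-\frac{x}{1+t}\Big|+k(\rho)\le\frac{C}{(1+t)^{\sigma}}\qquad\text{a.e.\ on }\mcG,
\end{equation}
and for all $t\ge0$
\begin{equation}\label{eqn:general_rho}
  \frac{M}{C(1+t)^{d}}\le\|\rho(t)\|_{L^\infty}\le\frac{C}{(1+t)^{\min\{d,\frac{2}{\gamma-1}\}}} .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
By (P2) we have $c/k=\theta+O(k^{\ve_*/\theta})$ as $\rho\to0$. Hence there are $\theta_0\in(0,\sigma]$, $\beta\in(0,1]$ and $K>0$ such that
\begin{equation}\label{eqn:ck}
  \theta_0k\le c\le Kk,\qquad c\ge\theta k-Kk^{1+\beta},\qquad \rho^\theta\le Kk
\end{equation}
for all densities up to $\|\rho\|_{L^\infty}$.

We take $T=1$. For $d=1$ let $A_0$ be given by \eqref{eqn:A0}. For $d\ge2$ let $A_0$ be an upper bound for $|u_0-x|+k(\rho_0)$ on $[r_0,r_1]$, and let $J:=[y_0,\max\{r_1,U\}]$ with $y_0:=\min\{r_0,\delta\}$. Lemma \ref{lemma:shell} then shows that $y\in J$ and $u\ge0$ a.e.\ on $\mcG$. In both cases it only remains to check \eqref{eqn:criterion} in order to apply Proposition \ref{prop:barrier}.

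{\it Step 1: Some algebraic decay.} Since $\tilde c\ge c\ge\theta_0k$, we may choose $\omega\equiv\theta_0$. This yields
$$|v|+k\le\max\{A_1,\dist(y,J)\},\qquad A_1:=A_0\tau^{-\theta_0}.$$
For $d\ge2$ it follows that $u/y=1+v/y\ge1-A_1/y_0$, and therefore
$$\tilde c\ge dc-CA_1k\qquad\text{a.e.\ on }\mcG .$$
For $d=1$ this inequality is trivial. Together with \eqref{eqn:ck} it provides a constant $C_1$ such that
\begin{equation}\label{eqn:small}
  \tilde c\ge\big(d\theta-C_1\tau^{-\beta\theta_0}\big)k\qquad\text{a.e.\ on }\mcG\cap\{k\le A_1/\theta_0\}.
\end{equation}

{\it Step 2: The exponent $\sigma$.} Now let
$$\omega(t):=\max\{\theta_0,\ \sigma-C_1\tau^{-\beta\theta_0}\}\in(0,1].$$
The corresponding function $A$ satisfies
$$A\le A_1\qquad\text{and}\qquad A\le A_0e^{C_1/(\beta\theta_0)}\tau^{-\sigma}.$$
Where $k\le A_1/\theta_0$, we have $\tilde c\ge\omega k$ by \eqref{eqn:small} and $\tilde c\ge\theta_0k$. Elsewhere $\tilde c\ge\theta_0k>A_1\ge\omega A$. Thus \eqref{eqn:criterion} holds, and Proposition \ref{prop:barrier} proves (i), as well as \eqref{eqn:general} for $d\ge2$. For $d=1$ the constants do not depend on $J$, so \eqref{eqn:general} follows by letting $J$ increase to $\R$.

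The upper bound in \eqref{eqn:general_rho} follows from \eqref{eqn:general} and $\rho^\theta\le Kk$. The lower bound holds because the mass $M$ is contained in $\{|x|\le C(1+t)\}$.
\end{proof}

\section{Asymptotic velocities and optimality}\label{sec:asympt}

\subsection{The asymptotic velocity distribution}
Let $\mu_t$ be the image of the measure $m(t,x)\,dx$ under $x\mapsto x/(1+t)$. For two measures of mass $M$ on $\R$, the $\infty$-Wasserstein distance $\mathcal W_\infty$ is the $L^\infty(0,M)$ distance of their quantile functions. It dominates the Hausdorff distance $d_H$ of their supports.

\begin{theorem}[Asymptotic velocity distribution]\label{thm:profile}
In the situation of Theorem \ref{thm:general}(ii), with $M>0$, there is a compactly supported measure $\nu$ of mass $M$ such that for all $t\ge0$
$$\mathcal W_\infty(\mu_t,\nu)\le C(1+t)^{-\sigma},\qquad d_H\big(\supp\rho(t),\,(1+t)\supp\nu\big)\le C(1+t)^{1-\sigma}.$$
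Moreover:
\begin{enumerate}
\item[(i)] If $\gamma\le1+\frac2d$, then $\nu$ has a bounded density.
\item[(ii)] If $d=1$ and $\gamma>3$, then $\nu(I)\le C|I|^{\frac2{\gamma-1}}$ for all intervals $I$ with $|I|\le1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\tau=1+t$ and $b(t):=C\int_0^t(1+s)^{-1-\sigma}ds$, with $C$ from \eqref{eqn:general}. Then $|(\partial_t+u\partial_x)y|=|v|/\tau\le b'$ a.e.\ on $\mcG$. Hence Lemma \ref{lemma:mass}(i) applies to $\Phi=\psi(y-b)$ and to $\Phi=-\psi(y+b)$, for every non-decreasing Lipschitz function $\psi$. In terms of the quantile function $Y_t$ of $\mu_t$, this says that $Y_t-b(t)$ is non-increasing in $t$ and that $Y_t+b(t)$ is non-decreasing in $t$. Consequently,
$$\|Y_s-Y_t\|_{L^\infty(0,M)}\le b(s)-b(t)\le\frac C\sigma(1+t)^{-\sigma},\qquad\forall s\ge t .$$
Thus $Y_t$ converges uniformly to a non-decreasing function $Y_\infty$. The first two estimates follow, with $\nu$ the image of Lebesgue measure on $(0,M)$ under $Y_\infty$.

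By \eqref{eqn:general_rho}, the density $\tau^d|y|^{d-1}\rho(t,\tau y)$ of $\mu_t$ is bounded by $C\tau^{d-\sigma/\theta}$. For an interval $I$, the mass $\nu(I)$ is at most the $\mu_t$-measure of the $C\tau^{-\sigma}$-neighborhood of $I$. Therefore,
$$\nu(I)\le C\tau^{d-\sigma/\theta}\big(|I|+\tau^{-\sigma}\big),\qquad\forall\tau\ge1 .$$
In case (i) we have $\sigma=d\theta$, and we let $\tau\to\infty$. In case (ii) we have $\sigma=1$, and we choose $\tau=1/|I|$.
\end{proof}

\subsection{Optimality}
For $\gamma\le1+\frac2d$ the two bounds in \eqref{eqn:general_rho} have the same order. We now show that the slower rate for $d=1$, $\gamma>3$ is optimal as well, and that compact support cannot be replaced by a moment condition. The examples are sums of solutions with disjoint supports, a device used for porous media equations in \cite{EZ08,G13}.

\begin{proposition}[Optimality]\label{prop:optimal}
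Let $d=1$, let $p$ be given by \eqref{eqn:poly}, and let $f:(0,\infty)\to(0,\infty)$ satisfy $f(t)\to0$ as $t\to\infty$.
\begin{enumerate}
\item[(i)] For $\gamma>3$ there is an entropy solution with compactly supported $\rho_0$ and
$$\limsup_{t\to\infty}\frac{t^{\frac2{\gamma-1}}\|\rho(t)\|_{L^\infty}}{f(t)}=\infty .$$
For this solution the exponent in Theorem \ref{thm:profile}(ii) cannot be increased.
\item[(ii)] For every $\gamma>1$ there is an entropy solution with $\int e^{|x|}\rho_0\,dx<\infty$ and
$$\limsup_{t\to\infty}\frac{\|\rho(t)\|_{L^\infty}}{f(t)}=\infty .$$
\end{enumerate}
\end{proposition}
\begin{proof}
We use the classical affine solutions (cf.\ \cite{Si17}). Given $\kappa,\ell>0$ and $s\ge0$, let $R$ solve
$$R''=\theta\kappa^2\ell^{2\theta}R^{-2\theta-1},\qquad R(s)=\ell,\quad R'(s)=0 .$$
Then $(R')^2=\kappa^2(1-(\ell/R)^{2\theta})$. Hence $R$ exists on all of $\R$, with $R\ge\ell$ and $|R'|\le\kappa$. For $X,V\in\R$ set $\xi:=(x-X-Vt)/R(t)$ and
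$$\rho=\kappa^{\frac1\theta}\frac{\ell}{R}(1-\xi^2)^{\frac1{2\theta}},\qquad u=V+R'\xi\qquad\text{for }|\xi|<1,$$
with vacuum elsewhere. In $\{|\xi|<1\}$ this is a smooth solution. Indeed, $\xi$ is constant along particle paths, which gives the mass equation, and
$$\partial_tu+u\partial_xu=R''\xi=-\partial_x\Big(\frac\theta2\rho^{2\theta}\Big).$$
Every weak entropy pair is conserved in $\{|\xi|<1\}$ and vanishes continuously on $\{|\xi|=1\}$. Thus \eqref{eqn:entropy} holds with equality. The mass is $C_\theta\kappa^{1/\theta}\ell$ for some $C_\theta\in(0,2)$.

Weak entropy pairs vanish in vacuum. By dominated convergence, a countable sum of such solutions is therefore again an entropy solution, provided that the supports are disjoint and the parameters $\kappa$ and $V$ are bounded.

(i) Let $X_j=V_j=4^{-j}$, $\ell_j=\frac124^{-j}$ and $s_j=0$ for $j\ge1$. Choose $t_j\ge e^{j^2}$ with $f(t_j)\le\ell_j^{1/\theta}/j$, and let $\kappa_j:=\ell_j/t_j$. Then $R_j(t)\le\ell_j(1+t/t_j)$. Hence the $j$-th solution is supported in $4^{-j}(1+t)[\frac12,\frac32]$, and these intervals are disjoint. Since $R_j(t_j)\le2\ell_j$, the sum satisfies
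$$\|\rho(t_j)\|_{L^\infty}\ge\frac12\kappa_j^{1/\theta}\ge\frac j2\,f(t_j)\,t_j^{-1/\theta}.$$
Moreover, $I_j:=[V_j-\kappa_j,V_j+\kappa_j]$ has $\nu(I_j)\ge C_\theta\kappa_j^{1/\theta}\ell_j$. As $\kappa_j\le e^{-j^2}$, we get $\nu(I_j)/|I_j|^\alpha\to\infty$ for every $\alpha>1/\theta$.

(ii) Let $V_j=1-4^{-j}$ and $\kappa_j=\frac124^{-j}$, so that $V_{j+1}-V_j\ge\kappa_j+\kappa_{j+1}$. Choose $s_j\ge j$ with $f(s_j)\le\kappa_j^{1/\theta}/j$. Then choose $X_j>0$ with $X_{j+1}-X_j>2+s_j+s_{j+1}$, and set $\ell_j:=2^{-j}e^{-X_j-1-s_j}$. Since $R_j(t)\le1+s_j+\kappa_jt$, the supports are disjoint for all $t\ge0$, and $\int e^{|x|}\rho_0\,dx\le2$. Finally, $\|\rho(s_j)\|_{L^\infty}\ge\kappa_j^{1/\theta}\ge jf(s_j)$.
\end{proof}

\appendix

\section{Comparison for entropy solutions}\label{app:comp}

Here we prove Theorem \ref{thm:comp}. We need entropies of Lax's exponential type \cite{L71} which are convex and whose asymptotics are uniform up to the vacuum.

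\subsection{Exponential entropies}

\begin{lemma}\label{lemma:lax}
For each $n\ge1$ there are functions $c_n,k_n\in C([0,\infty))$ with $0\le c_n\le c$ and $0\le k_n\le k$ such that
$$\eta_n^\pm:=\rho\,e^{n(k_n(\rho)\pm u)},\qquad q_n^\pm:=(u\pm c_n(\rho))\,\eta_n^\pm$$
are convex weak entropy pairs, and
\begin{equation}\label{eqn:source}
  \rho\,\partial_\rho\eta_n^\pm=(1+nc_n)\eta_n^\pm .
\end{equation}
As $n\to\infty$, we have $c_n\to c$ and $k_n\to k$ uniformly on bounded subsets of $[0,\infty)$.
\end{lemma}
\begin{proof}
{\it Construction.} By (P2), $c(r)^2/r$ is integrable at $0$. Picard iteration therefore gives a continuous solution $g\ge1$ on $[0,\infty)$, with $g(0)=1$, of the Volterra equation
$$g(\rho)=1+n^2\int_0^\rho\Big(\frac1r-\frac1\rho\Big)c(r)^2g(r)\,dr .$$
It satisfies
\begin{equation}\label{eqn:g}
  \rho^2g'=n^2\int_0^\rho c^2g\,dr,\qquad(\rho^2g')'=n^2c^2g .
\end{equation}
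We set $k_n:=\frac1n\log g$ and $c_n:=\rho k_n'=\frac{\rho g'}{ng}\ge0$. Then
$$\eta_n^\pm=\rho g\,e^{\pm nu},\qquad q_n^\pm=u\,\eta_n^\pm\pm\frac1n\rho^2g'e^{\pm nu},$$
and \eqref{eqn:pair}, \eqref{eqn:source} follow from \eqref{eqn:g} by differentiation.

{\it The bound $c_n\le c$.} By \eqref{eqn:g}, the function $h_n:=\rho c_n$ satisfies $h_n(0+)=0$ and
\begin{equation}\label{eqn:riccati}
  h_n'=n(c^2-c_n^2).
\end{equation}
On any interval where $h_n>\rho c$ we have $h_n'<0$, while $\rho c$ is non-decreasing by (P1). So the continuous function $h_n-\rho c$ vanishes at $0$ and decreases wherever it is positive. Hence it is never positive. This proves $c_n\le c$, and thus $k_n\le k$. In particular, $c_n$ extends continuously by $c_n(0)=0$.

{\it Convexity.} We have $\eta_n^\pm=\rho\,\Sigma(\frac1\rho,\frac{\rho u}{\rho})$ with $\Sigma(a,u):=G(a)e^{\pm nu}$ and $G(a):=g(1/a)$. The perspective of a convex function is convex, so it suffices to show that $\Sigma$ is convex. At $a=1/\rho$ we have $G'=-n\rho c_ng$ and $G''=n^2\rho^2c^2g$. Hence the Hessian of $\Sigma$ has positive diagonal entries and determinant
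$$n^2\big(GG''-(G')^2\big)e^{\pm2nu}=n^4\rho^2g^2(c^2-c_n^2)e^{\pm2nu}\ge0 .$$

{\it Convergence.} By \eqref{eqn:riccati}, $h_n$ is non-decreasing, and for every $R>0$
$$0\le\int_0^R(c^2-c_n^2)\,d\rho=\frac{h_n(R)}{n}\le\frac{Rc(R)}{n}.$$
Thus the monotone functions $h_n$ converge locally in measure to the continuous function $\rho c$, and hence locally uniformly on $(0,\infty)$. Since $0\le c_n\le c$ and $c(0+)=0$, it follows that $c_n\to c$ uniformly on $[0,R]$. Finally, on $[0,R]$ we have $0\le k-k_n\le\int_0^R\frac{c-c_n}{r}\,dr$, which tends to $0$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}
(i) Fix $\ve,R>0$ and let
$$\chi:=(R-|x|-\Lambda t)_+,\qquad\Lambda:=\big\||u|+c(\rho)\big\|_{L^\infty}.$$
Since $0\le c_n\le c$, we have $\partial_t\chi+(u\pm c_n)\partial_x\chi\le0$ almost everywhere. We use \eqref{eqn:entropy} with the pair $(\eta_n^+,q_n^+)$ and the test function
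$$\varphi:=(t_1-t)_+\,\chi\,e^{-n(W+\ve+\ve t)} .$$
For $d\ge2$ we also cut $\varphi$ off within $\{x<r\}$. This has no effect, since $\rho$ vanishes there for $t<t_1$. Set
\begin{align*}
  E_n&:=\rho\exp\big(n(u+k_n(\rho)-W-\ve-\ve t)\big),\\
  F_n&:=\ve+\partial_tW+(u+c_n)\partial_xW+\frac{d-1}{x}\,u\Big(c_n+\frac1n\Big),
\end{align*}
and let $E_n^0$ be the expression $E_n$ formed with the initial data at $t=0$. By \eqref{eqn:source} we obtain
\begin{equation}\label{eqn:tested}
  \int_0^{t_1}\!\!\int_\Omega\chi E_n\,dx\,dt\le t_1\int_\Omega\chi(0,\cdot)E_n^0\,dx-n\int_0^{t_1}\!\!\int_\Omega(t_1-t)\chi E_nF_n\,dx\,dt .
\end{equation}

On $\mcG_1\cap\{\chi>0\}$ the functions $F_n$ are uniformly bounded, and by Lemma \ref{lemma:lax} they converge in $L^\infty$ to
$$\ve+\partial_tW+(u+c)\partial_xW+\frac{d-1}{x}uc .$$
By assumption, this limit is at least $\ve$ where $w>W$. For large $n$ we thus have $F_n\ge0$ a.e.\ on $\mcG_1\cap\{\chi>0\}\cap\{w>W\}$. Where $w\le W$, the bound $k_n\le k$ gives $E_n\le\rho e^{-n\ve}$. In the same way $E_n^0\le\rho_0e^{-n\ve}$. Hence \eqref{eqn:tested} yields
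$$\int_0^{t_1}\!\!\int_\Omega\chi E_n\,dx\,dt\le C(1+n)e^{-n\ve}\to0\qquad\text{as }n\to\infty,$$
with $C$ independent of $n$.

On the other hand, $k_n\to k$ implies $\chi E_n\to\infty$ at every point of
$$\mcG_1\cap\{\chi>0\}\cap\{w>W+\ve+\ve t\}.$$
By Fatou's lemma this set has measure zero. Letting $R\to\infty$ and $\ve\to0$ proves (i).

(ii) We use the pair $(\eta_n^-,q_n^-)$ and $\varphi:=(t_1-t)_+\,\chi\,e^{n(Z-\ve-\ve t)}$. Then \eqref{eqn:tested} holds with
\begin{align*}
  E_n&:=\rho\exp\big(n(Z-u+k_n(\rho)-\ve-\ve t)\big),\\
  F_n&:=\ve-\partial_tZ-(u-c_n)\partial_xZ+\frac{d-1}{x}\,u\Big(c_n+\frac1n\Big).
\end{align*}
On $\mcG_1\cap\{\chi>0\}$ and for large $n$, we have $F_n\ge0$ a.e.\ where $z<Z$, and $E_n\le\rho e^{-n\ve}$ where $z\ge Z$. We conclude as in (i). \qed

\end{document}
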